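\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\sG}{\ensuremath{\mathscr G}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\title{List packing of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The list packing number of a graph is the least $K$ such that any lists of $K$ colours on its vertices can be split into $K$ proper colourings. We prove that the list packing number of $\sG(n,p)$ is asymptotically almost surely $1+o(1)$ times its chromatic number, whenever $np\to\infty$ and $p$ is bounded away from $1$. This settles a problem of Cambie, Cames van Batenburg, Davies and Kang. We also show that every graph on $n$ vertices has list packing number $O(\chi_L+\log n)$, where $\chi_L$ is its choice number, which proves their List Packing Conjecture for all graphs with at least $n^{1+\eps}$ edges. Finally, we determine the asymptotic list packing number of the line graph of any $n$-vertex graph of maximum degree $\Delta\gg(\log n)^3$.
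\end{abstract}

\maketitle

\section{Introduction}

Suppose that each vertex $v$ of a finite simple graph $G$ is handed a list $L(v)$ of exactly $K$ colours. We call $L$ a \textbf{$K$-assignment}. An \textbf{$L$-colouring} selects a colour from every list so that adjacent vertices get different colours. In this paper we look for $K$ such colourings that together use up all the lists. An \textbf{$L$-packing} is a sequence of $L$-colourings $\phi_1,\ldots,\phi_K$ such that $\{\phi_1(v),\ldots,\phi_K(v)\}=L(v)$ for every vertex $v$. The \textbf{list packing number} $\chi_L^*(G)$ is the least $K$ for which every $K$-assignment admits a packing. This parameter was introduced by Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK}. Its difficulty is that longer lists bring no spare colours: however large $K$ is, the last colouring is forced by the others.

\bigskip

Our main object is the \textbf{binomial random graph} $\sG(n,p)$, in which each pair from $\{1,\ldots,n\}$ is an edge with probability $p=p(n)$, independently of the other pairs. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$. We write $f\sim g$ for $f=(1+o(1))g$, and $f\gg g$ for $g=o(f)$. Logarithms without a base are natural, and $b=1/(1-p)$ throughout.

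\bigskip

Let us place $\chi_L^*$ among the other colouring parameters. The \textbf{choice number} $\chi_L(G)$ is the least $K$ for which every $K$-assignment admits one colouring. With $\chi(G)$ denoting the chromatic number, we clearly have
\begin{equation}\label{eq:chain}
\chi(G)\le\chi_L(G)\le\chi_L^*(G).
\end{equation}
The \textbf{List Packing Conjecture}~\cite{CCDK} asserts that $\chi_L^*(G)\le C\chi_L(G)$ for an absolute constant $C$. It was proved in~\cite{CCDK} that an $n$-vertex graph with maximum degree $\Delta$, degeneracy $D\ge1$ and fractional chromatic number $\chi_f$ satisfies
\begin{equation}\label{eq:known}
\chi_L^*(G)\le\min\big\{\,n,\ 2D,\ 1+\Delta+\chi_L(G),\ (5+o(1))\chi_f\log n\,\big\}.
\end{equation}

\bigskip

For random graphs, the first two terms of~\eqref{eq:chain} are well understood. Bollob\'as~\cite{Bol88} and \L uczak~\cite{Luc91} showed that if $np\to\infty$ and $p$ is bounded away from $1$, then a.a.s.
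\begin{equation}\label{eq:chi}
\chi(\sG(n,p))\sim\frac{n}{2\log_b(np)}.
\end{equation}
Kahn (see~\cite{Alon93}) obtained the same formula for the choice number of $\sG(n,1/2)$, and Alon, Krivelevich and Sudakov~\cite{AKS} conjectured that $\chi_L\sim\chi$ whenever $np\to\infty$. Krivelevich and Vu~\cite{KV} came within a factor of $2+o(1)$. Frieze, Mitsche, P\'erez-Gim\'enez and Pra\l at~\cite{FMPP} proved the conjecture, even for on-line list colouring, for $p$ down to $n^{-1/3+o(1)}$. The full conjecture was recently proved by Wang and Zeng~\cite{WZ}. Whether Kahn's result extends to packings was left open in~\cite{CCDK}. For $\sG(n,1/2)$ all four bounds in~\eqref{eq:known} are linear in $n$, and we are not aware of an earlier bound of $o(n)$.

\bigskip

Our first theorem solves this problem, for sparse random graphs as well as dense ones.

\begin{thm}\label{thm:random}
Fix $\eps>0$, and suppose that $np\to\infty$ and $p\le1-\eps$. Let $G\in\sG(n,p)$. Then, a.a.s.,
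$$
\chi_L^*(G)\sim\frac{n}{2\log_b(np)}\sim\chi(G).
$$
\end{thm}

For an arbitrary graph we prove the List Packing Conjecture up to an additive logarithmic term. The constants have not been optimised.

\begin{thm}\label{thm:general}
Every graph $G$ on $n$ vertices satisfies
$$
\chi_L^*(G)\le120\,\chi_L(G)+\lceil1000\log n\rceil.
$$
\end{thm}

Alon~\cite{Alon00} proved that graphs of minimum degree $d$ have choice number $\Omega(\log d)$. Hence Theorem~\ref{thm:general} gives $\chi_L^*(G)\le C(\eps)\chi_L(G)$ for every graph with at least $n^{1+\eps}$ edges. We do not settle the conjecture for graphs whose choice number is $o(\log n)$.

\bigskip

A packing version of Kahn's theorem on list edge colouring~\cite{Kahn} was also proposed in~\cite{CCDK}. We prove it under a mild restriction on the order of the graph, which complete graphs and complete bipartite graphs satisfy.

\begin{thm}\label{thm:line}
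Let $G$ be the line graph of a simple graph with $n$ vertices and maximum degree $\Delta\gg(\log n)^3$. Then $\chi_L^*(G)\sim\Delta$.
\end{thm}

The starting point of the proofs is the strategy for the on-line game in~\cite{FMPP}. There, an adversary offers a colour to a set of vertices. A large set contains an independent set of nearly optimal size. A smaller set is cut into pieces and the winning piece is drawn at random, so that every vertex has a guaranteed chance no matter what the adversary does. We hold such a lottery for every pair consisting of a colour and one of the $K$ colourings. For Theorems~\ref{thm:random} and~\ref{thm:line}, we tune the lotteries so that each vertex wins with exactly the probability that it asks for. A vertex can then follow its own random experiment, whose law depends neither on the graph nor on the other lists. For Theorem~\ref{thm:general}, a crude lottery verifies Hall's condition for large sets, and choosability takes care of small sets.

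\section{Preliminaries}

We need two forms of \textbf{Chernoff's bound} (see~\cite{JLR}). If $X\in\Bin(N,p)$ has mean $\mu$, then
$$
\pr(X\le\mu/2)\le e^{-\mu/8}\qquad\text{and}\qquad\pr(X\le\mu-tN)\le e^{-2t^2N}\quad(t\ge0).
$$

\bigskip

As in~\cite{CCDK}, we view packings as systems of matchings. Given a $K$-assignment $L$, a \textbf{cell} is a pair $(i,c)$, where $i\in[K]=\{1,\ldots,K\}$ is its \textbf{row} and the colour $c\in\bigcup_vL(v)$ is its \textbf{column}. The \textbf{board} of $v$ is $[K]\times L(v)$. A \textbf{line} of a board is one of its rows or columns, and a \textbf{transversal} of a square board is a set with exactly one cell in each line. Reading $(i,c)\in M_v$ as $\phi_i(v)=c$, we see that an $L$-packing is a choice of a transversal $M_v$ of each board such that $M_u\cap M_v=\emptyset$ for every edge $uv$. We use Hall's theorem in the following form:
\begin{equation}\label{eq:hall}
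\parbox{0.82\textwidth}{a set of cells of an $m\times m$ board contains a transversal if it meets every rectangle $X\times Y$ of that board with $|X|+|Y|=m+1$.}
\end{equation}

Let $\cQ$ be a non-empty family of subsets of $V(G)$, and let $s$ be a positive integer. A \textbf{lottery} for $w:V(G)\to[0,1]$ is a random independent set $I$, possibly empty, such that $\pr(v\in I)=w(v)$ for every $v$, and $|I\cap Q|\le s$ for every $Q\in\cQ$. Write $w(Q)=\sum_{v\in Q}w(v)$. We call $(G,\cQ,s)$ \textbf{$(\eta,\theta)$-fair} if there is a lottery for every $w:V(G)\to[0,\theta]$ that satisfies $w(Q)\le(1-\eta)s$ for all $Q\in\cQ$.

\bigskip

The next three statements concern $G\in\sG(n,p)$, with $p$ as in Theorem~\ref{thm:random}. We fix $0<\eta<1/10$ and put
\begin{equation}\label{eq:param}
d=np,\qquad\ell=\log d,\qquad s=\lfloor2(1-\eta)\log_bd\rfloor,\qquad r=6d/\ell^4.
\end{equation}
Since $\log b=\Theta(p)$, we have $s\to\infty$ and $n/s=\Theta(d/\ell)$. The first statement is Lemma~3.2 of~\cite{WZ}; for dense graphs compare Corollary~5 of~\cite{FMPP}. We recall the short argument of Wang and Zeng.

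\begin{lem}[\cite{WZ}]\label{lem:large}
A.a.s.\ every set of at least $n/\ell^4$ vertices contains an independent set of size $s$.
\end{lem}

\begin{proof}
Let $t=\lceil n/\ell^4\rceil$ and $m=\lfloor n/\ell^{10}\rfloor$. Let $Y$ be the least number of vertices whose deletion leaves $\sG(m,p)$ with chromatic number at most $(1-\eta/2)m/s$. By~\eqref{eq:chi}, $\ex Y=o(m)$. If the independence number $\alpha$ is less than $s$, then $Y\ge\eta m/2$, which has probability $e^{-\Omega(m)}$ by Azuma's inequality with vertex exposure. An inequality of Bollob\'as~\cite[Theorem~5]{Bol98} states that
$$
\pr\big(\alpha(\sG(t,p))<s\big)\le\pr\big(\alpha(\sG(m,p))<s\big)^{t(t-1)/(m(m-1))}.
$$
The right-hand side is $e^{-\Omega(n\ell^2)}$, and there are at most $2^n$ sets of size $t$.
\end{proof}

\begin{lem}\label{lem:small}
A.a.s.\ every set of at most $n/\ell^4$ vertices can be ordered so that each of its vertices has fewer than $r$ neighbours before it.
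\end{lem}

\begin{proof}
It suffices to show that every non-empty set of $u\le n/\ell^4$ vertices spans fewer than $ru/2$ edges. Put $x=u\ell^4/n\le1$. A given set fails with probability at most $(eup/r)^{ru/2}\le(x/2)^{ru/2}$, and there are at most $(e\ell^4/x)^u$ sets of size $u$. So the expected number of failing sets is at most $\sum_{u\ge1}(e\ell^42^{-r/2})^u=o(1)$.
\end{proof}

Together, these lemmas turn the lottery of~\cite{FMPP} into one with prescribed probabilities.

\begin{cor}\label{cor:fair}
If $G$ satisfies the conclusions of Lemmas~\ref{lem:large} and~\ref{lem:small}, then $(G,\{V(G)\},s)$ is $(\eta,\theta)$-fair for every $\theta\le\eta/(r+1)$.
\end{cor}

\begin{proof}
Every set $S$ can be partitioned into at most $|S|/s+r+1$ independent sets of size at most $s$. Indeed, remove independent sets of size $s$ until fewer than $n/\ell^4$ vertices remain. Colour the rest greedily with at most $r+1$ colours, and cut each colour class into pieces of size $s$ and at most one smaller piece.

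Now let $w:V(G)\to[0,\theta]$ have total weight at most $(1-\eta)s$. For $0<x<\theta$, partition $S_x=\{v:w(v)>x\}$ in this way. Give each non-empty set $I$ probability equal to the measure of those $x$ for which $I$ is a part of $S_x$. These probabilities add up to at most
$$
\int_0^\theta\left(\frac{|S_x|}{s}+r+1\right)dx=\frac{w(V(G))}{s}+\theta(r+1)\le1,
$$
and we put the remaining probability on the empty set. The vertex $v$ lies in exactly one part of $S_x$ if $x<w(v)$, and in none otherwise. So it is chosen with probability $w(v)$.
\end{proof}

\bigskip

Vertices that take part in the same lotteries are not independent. The next lemma shows that this costs only a factor $O(s)$ in the exponent of Chernoff's bound. Its proof adapts the entropy argument of Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}.

\begin{lem}\label{lem:conc}
Let $I_1,\ldots,I_T$ be random subsets of a finite set $V$, let $Q\subseteq V$, and let $s\ge1$. Suppose that, for every $t$, conditionally on $I_1,\ldots,I_{t-1}$,
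\begin{itemize}
\item[(i)] for each $v$, the probability that $v\in I_t$ is at most $1/2$ and is determined by $\{j<t:v\in I_j\}$;
\item[(ii)] either $|I_t\cap Q|\le s$ surely, or the events $v\in I_t$, $v\in Q$, are independent.
\end{itemize}
For $v\in Q$, let $f_v\in[0,1]$ be a function of $\{t:v\in I_t\}$, and let $\mu\ge\sum_{v\in Q}\ex f_v$. Then, for $0<\gamma\le1$,
$$
\pr\Big(\sum_{v\in Q}f_v\ge(1+\gamma)\mu\Big)\le\exp\left(-\frac{\gamma^2\mu}{15s}\right).
$$
\end{lem}

\begin{proof}
Let $D(\cdot\|\cdot)$ denote relative entropy, and write $D(x\|y)$ for that of two Bernoulli laws with means $x$ and $y$. The function $\psi(x,y)=x\log(x/y)-x+y$ is non-negative, convex and homogeneous, and hence subadditive. For $x,y\le1$ we have $\psi(x,y)\ge(x-y)^2/2$, since $\partial^2\psi/\partial x^2\ge1$. If $y\le1/2$, then also $\psi(1-x,1-y)\le(x-y)^2/(1-y)\le2(x-y)^2$. Therefore
$$
D(x\|y)=\psi(x,y)+\psi(1-x,1-y)\le5\psi(x,y)\qquad(y\le1/2).
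$$

Let $P$ be the law of the process, and let $P'$ be $P$ conditioned on the event in question, whose probability $\rho$ we may assume positive. Then $D(P'\|P)=\log(1/\rho)$. Fix a history up to time $t-1$. Let $\pi$ and $\pi'$ be the conditional laws of $I_t$ under $P$ and $P'$, and let $w_v$ and $w'_v$ be the corresponding probabilities that $v\in I_t$. We claim that
\begin{equation}\label{eq:step}
\sum_{v\in Q}D(w'_v\|w_v)\le5s\,D(\pi'\|\pi).
\end{equation}
In the second case of~(ii), this follows from superadditivity of relative entropy with respect to a product measure. In the first case, subadditivity of $\psi$ gives
$$
\sum_{v\in Q}\psi(w'_v,w_v)\le\sum_I|I\cap Q|\,\psi(\pi'(I),\pi(I))\le s\,D(\pi'\|\pi),
$$
and~\eqref{eq:step} follows again.

Let $P_v$ and $P'_v$ be the laws of $\{t:v\in I_t\}$ under $P$ and $P'$. By~(i), the chain rule and convexity of $D(x\|y)$ in $x$, the entropy $D(P'_v\|P_v)$ is at most the sum over $t$ of the $P'$-expectation of $D(w'_v\|w_v)$. So~\eqref{eq:step} and the chain rule for $D(P'\|P)$ yield
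$$
\sum_{v\in Q}D(P'_v\|P_v)\le5s\log(1/\rho).
$$
With $\lambda=\log(1+\gamma)$, the variational formula for relative entropy gives
$$
\lambda\,\ex_{P'}f_v\le D(P'_v\|P_v)+\log\ex e^{\lambda f_v}\le D(P'_v\|P_v)+\gamma\,\ex f_v.
$$
Summing over $v\in Q$, we obtain $5s\log(1/\rho)\ge((1+\gamma)\log(1+\gamma)-\gamma)\mu\ge\gamma^2\mu/3$.
\end{proof}

\bigskip

We now come to the main lemma. It packs the lists of all but a few vertices, and sets aside cells for the exceptions. Call a set of cells \textbf{rich} for $v$ if it contains at least $\eta K/2$ cells of every line of the board of $v$, and at least $\eta|X||Y|/2$ cells of every rectangle $X\times Y$ of that board with $|X|,|Y|\ge\eta K/4$.

\begin{lem}\label{lem:main}
For every $0<\eta<1/10$ there are $c_0,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let $K\ge\delta^{-3}$ be an integer. Suppose that $(G,\cQ,s)$ is $(\eta,4/(\delta^2K))$-fair, and that $|Q|\le(1-4\eta)sK$ for all $Q\in\cQ$. Then for every $K$-assignment there is a random choice of a set $B$ of vertices, a set $R$ of cells, and a transversal $M_v$ of the board of each $v\notin B$, such that
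\begin{itemize}
\item[(i)] $M_u\cap M_v=\emptyset$ for all adjacent $u,v\notin B$;
\item[(ii)] for every $v\notin B$, the set $R$ is rich for $v$ and disjoint from $M_v$;
\item[(iii)] $\pr(v\in B)\le10K^2|\cQ|e^{-c_0/\delta}$ for every vertex $v$.
\end{itemize}
\end{lem}

The proof is a semi-random construction in the tradition of R\"odl~\cite{Rodl}. Matching with prescribed probabilities that evolve as martingales is also the basis of the on-line edge colouring algorithm of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW}.

\begin{proof}
Put $q=2/(\delta^2K)\le2\delta$ and $m_0=\lceil\delta K/2\rceil$. Order the cells row by row, using a fixed order of the colours within each row.

\medskip

We first describe the experiment of a single vertex $v$. It scans the rows of its board and \textbf{wins} at most one cell in each. At the start of a row, let $A\subseteq L(v)$ be the set of columns in which $v$ has not yet won, and let $a=|A|$. If $a\le m_0$, then $v$ wins nothing in this row. Otherwise it skips the row with probability $\delta$, and with probability $1-\delta$ it wins the cell in a uniformly random column of $A$.

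Let $w_v(z)$ be the conditional probability that $v$ wins the cell $z$, given its wins among the earlier cells. If $a>m_0$, the column of $z$ is the $j$th element of $A$, and $v$ has not yet won in this row, then
$$
w_v(z)=\frac{1-\delta}{a-(1-\delta)(j-1)}\le\frac1{\delta a}\le q.
$$
In all other cases, including cells outside the board of $v$, we have $w_v(z)=0$. The law of the set of wins is symmetric in the columns, so
\begin{equation}\label{eq:mean1}
\ex\,w_v(z)=\pr(v\text{ wins }z)\le1/K.
\end{equation}

At the end, the rows and columns without a win form an $m\times m$ board with $m\ge m_0$, which we call the \textbf{remainder} of $v$. Given its rows, its columns are a uniformly random $m$-subset of $L(v)$. Imagine that the decision whether to skip is drawn in advance for all $K$ rows, and let $Z\in\Bin(K,\delta)$ count the skips. If $Z\ge m_0$, then the rows of the remainder are exactly the skipped rows. Hence, for every cell $z$ and for $\delta_0$ small enough,
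\begin{equation}\label{eq:mean2}
\pr(z\text{ is in the remainder of }v)\le\delta\cdot\frac{1+\delta K}{K}+e^{-\delta K/8}\le2\delta^2.
\end{equation}

We extend the experiment by letting $v$ see one of four \textbf{symbols} at each cell $z$ of its board. The symbols are \emph{won}, \emph{spare}, \emph{reserved} and \emph{blank}. Given the past, they have probabilities $w_v(z)$, $\eta$, $\eta$ and $1-2\eta-w_v(z)$, respectively. Two facts follow directly. First, the cells are reserved independently with probability $\eta$. Second, since the numbers $w_v(z)$ depend only on the wins, conditioning on the set of all wins of $v$ leaves the symbols of the other cells independent, each being spare with probability $\eta/(1-w_v(z))\ge\eta$.

\medskip

Next, we run the experiments of all vertices together, one cell at a time. When we reach $z$, the numbers $w_v(z)$ are known. Call $z$ \textbf{overloaded} if $\sum_{v\in Q}w_v(z)>(1-3\eta)s$ for some $Q\in\cQ$. If $z$ is overloaded, then the vertices whose boards contain $z$ draw their symbols independently. Otherwise we do exactly one of the following.
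\begin{itemize}
\item With probability $\eta$, all these vertices see $z$ as spare.
\item With probability $\eta$, all these vertices see $z$ as reserved, and we put $z$ into $R$.
\item With probability $1-2\eta$, we hold a lottery for the weights $w_v(z)/(1-2\eta)$. The chosen vertices win $z$, and the others see it as blank.
\end{itemize}
The lottery exists, because its weights are at most $2q$ and their sum over any $Q\in\cQ$ is at most $(1-3\eta)s/(1-2\eta)\le(1-\eta)s$. We fix one lottery for each such weight function in advance.

Whether or not $z$ is overloaded, each vertex sees its next symbol with the conditional probabilities prescribed by its own experiment. So the symbols seen by any one vertex have exactly the law described above. Moreover, the successive sets of winners satisfy the hypotheses of Lemma~\ref{lem:conc} for every $Q\in\cQ$.

Apply that lemma with $f_v=w_v(z)/q$, $\mu=(1-4\eta)s/q$ and $\gamma=\eta$. This choice of $\mu$ is allowed by~\eqref{eq:mean1}. As $(1+\eta)(1-4\eta)\le1-3\eta$, we get
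\begin{equation}\label{eq:over}
\pr(z\text{ is overloaded})\le|\cQ|\exp\left(-\eta^2(1-4\eta)\delta^2K/30\right).
\end{equation}
Let $U(z)$ be the set of vertices whose remainders contain $z$. Call $z$ \textbf{crowded} if $|U(z)\cap Q|>4\delta^2sK$ for some $Q\in\cQ$. Now take $f_v$ to be the indicator that $v\in U(z)$, with $\mu=2\delta^2sK$ and $\gamma=1$. By~\eqref{eq:mean2} and Lemma~\ref{lem:conc},
\begin{equation}\label{eq:crowd}
\pr(z\text{ is crowded})\le|\cQ|\exp\left(-2\delta^2K/15\right).
\end{equation}

\medskip

In a second pass we hand out the spare cells, independently for different cells. If $z$ is spare and is neither overloaded nor crowded, we hold a lottery with weight $q/10$ on $U(z)$ and weight $0$ elsewhere, and the chosen vertices \textbf{receive} $z$. This is possible because $(q/10)\cdot4\delta^2sK=4s/5\le(1-\eta)s$. If $z$ is overloaded or crowded, then each vertex of $U(z)$ that saw $z$ as spare receives it with probability $q/10$, using its own coin.

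Condition on the wins of $v$. Then $v$ receives the cells of its $m\times m$ remainder independently, each with probability at least $\eta q/10$. Among the rectangles in~\eqref{eq:hall}, at most $2K^{2j}$ have shorter side $j$, and each of these has at least $jm/2$ cells. Since $qm\ge1/\delta$, the probability that the received cells contain no transversal of the remainder is at most
\begin{equation}\label{eq:nomatch}
\min\Big\{1,\ 2\sum_{j\ge1}\big(K^2e^{-\eta/(20\delta)}\big)^j\Big\}\le4K^2e^{-\eta/(20\delta)}.
\end{equation}
Also, by Chernoff's bound, the cells that $v$ sees as reserved fail to be rich for $v$ with probability at most
\begin{equation}\label{eq:poor}
2Ke^{-\eta K/8}+4^Ke^{-\eta^3K^2/128}.
\end{equation}

Put $v$ into $B$ if one of these two failures occurs, or if its board contains an overloaded or crowded cell. Since $K\ge\delta^2K\ge1/\delta$, the bounds \eqref{eq:over}--\eqref{eq:poor} give~(iii) for suitable $c_0$ and $\delta_0$. For $v\notin B$, let $M_v$ consist of the wins of $v$ together with a transversal of its remainder made of received cells. A cell that is neither overloaded nor crowded either lies in $R$ and goes to nobody, or lies outside $R$ and is handed out by at most one lottery. This proves~(i) and~(ii).
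\end{proof}

\section{Proof of Theorem~\ref{thm:random}}

By~\eqref{eq:chain} and~\eqref{eq:chi}, only the upper bound needs proof. Fix $0<\eta<1/10$ and use the notation~\eqref{eq:param}. A.a.s.\ $G$ has at most $nd$ edges and satisfies the conclusions of Lemmas~\ref{lem:large} and~\ref{lem:small}. Fix such a graph; from now on, probabilities refer only to the lotteries. We show that every $K$-assignment has a packing, where
$$
K=\left\lceil\frac{n}{(1-4\eta)s}\right\rceil\sim\frac1{(1-4\eta)(1-\eta)}\cdot\frac{n}{2\log_bd}.
$$
As $\eta$ is arbitrarily small, this will prove the theorem.

\medskip

Let $\delta=\ell^{-5/4}$. Since $K=\Theta(d/\ell)$, we have $K\ge\delta^{-3}$ for large $n$, and
$$
\frac{4(r+1)}{\delta^2K}=O(\ell^{-1/2})=o(1).
$$
By Corollary~\ref{cor:fair}, we may apply Lemma~\ref{lem:main} with $\cQ=\{V(G)\}$. Each vertex lies in $B$ with probability at most $10K^2\exp(-c_0\ell^{5/4})\le d^{-3}$. Let $B^+$ consist of $B$ and all its neighbours. Then
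$$
\ex|B^+|\le d^{-3}\sum_v(1+\deg(v))\le3n/d^2\le n/\ell^4.
$$
Fix an outcome with $|B^+|\le n/\ell^4$, and keep the transversals $M_v$ of the vertices outside $B^+$.

\medskip

It remains to choose transversals on $B^+$. By Lemma~\ref{lem:small}, we can process its vertices in an order in which each has fewer than $r$ earlier neighbours in $B^+$. For $v\in B$, let $P_v$ be the whole board of $v$. For $v\in B^+\setminus B$, let $P_v$ be the part of its board that lies in $R$. In both cases $P_v$ is rich for $v$. Also, $P_v$ is disjoint from $M_u$ for every neighbour $u\notin B^+$. Indeed, if $v\in B$ there is no such neighbour, and otherwise this follows from Lemma~\ref{lem:main}(ii).

When we reach $v$, delete from $P_v$ the cells of the transversals already chosen for its neighbours in $B^+$. This removes at most $r$ cells from each line, and at most $rK$ cells in total. Note that $r=o(K)$. Consider a rectangle $X\times Y$ of the board with $|X|+|Y|=K+1$. If $|X|,|Y|\ge\eta K/4$, then the rectangle contained at least $\eta^3K^2/32>rK$ cells of $P_v$, so one of them survives. If $|X|<\eta K/4$, then $Y$ omits fewer than $\eta K/4$ columns. Any row of $X$ still has at least $\eta K/2-r\ge\eta K/4$ cells of $P_v$, so one of them lies in $X\times Y$. The case $|Y|<\eta K/4$ is symmetric.

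By~\eqref{eq:hall}, the surviving cells contain a transversal, which we take as $M_v$. Once all of $B^+$ has been processed, adjacent vertices have disjoint transversals, and we have the required packing. \qed

\section{Proof of Theorem~\ref{thm:general}}

The case $n=1$ is trivial, so let $n\ge2$. Put $k=\chi_L(G)$ and $K=120k+\lceil1000\log n\rceil$, and note that $K\ge800$. Let $L$ be a $K$-assignment. We will give each cell to an independent set of vertices, its \textbf{owners}, in such a way that every vertex owns a transversal of its board.

Fix a proper colouring of $G$ with $k$ colours. Independently make each cell a \textbf{row cell}, a \textbf{column cell} or a \textbf{lottery cell}, each with probability $1/3$. Give each lottery cell to one of the $k$ colour classes, chosen independently and uniformly at random. (A random allocation to independent sets also underlies the last bound in~\eqref{eq:known}. Here it has much less to achieve, which saves the factor $\log n$.) We claim that, with positive probability, the following hold for every vertex $v$:
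\begin{itemize}
\item[(a)] each row of the board of $v$ has at least $K/4+k$ row cells, and each column has at least $K/4+k$ column cells;
\item[(b)] $v$ owns a lottery cell in every rectangle $X\times Y$ of its board with $|X|,|Y|\ge K/4$.
\end{itemize}
Indeed, $K/3-(K/4+k)\ge3K/40$, so a given line violates~(a) with probability at most $e^{-9K/800}\le e^{-K/90}$. A given vertex violates~(b) with probability at most $4^Ke^{-K^2/(48k)}\le e^{-K}$. Since $n\le e^{K/1000}$, the total failure probability is at most
$$
3nKe^{-K/90}\le3Ke^{-K/100}<1.
$$
Fix an outcome that satisfies~(a) and~(b).

\medskip

For $X\subseteq[K]$, let $N_v(X)$ be the set of colours $c\in L(v)$ such that $v$ currently owns $(i,c)$ for some $i\in X$. These sets only grow as cells are given out. By~(b),
\begin{equation}\label{eq:expand}
|X|\ge K/4\quad\Longrightarrow\quad|N_v(X)|>3K/4.
\end{equation}
We hand out the row cells one row at a time. After row $i$ we shall have, for every vertex $v$,
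\begin{equation}\label{eq:inv}
|N_v(X)|\ge|X|\qquad\text{for all }X\subseteq[i]\text{ with }|X|<K/4.
\end{equation}
To maintain this, we track the tight sets, in the manner of Friedman and Pippenger~\cite{FP}.

Suppose that~\eqref{eq:inv} holds for $i-1$, as it trivially does when $i=1$. Call $X\subseteq[i-1]$ \textbf{tight} for $v$ if $|N_v(X)|=|X|<K/4$. If $X$ and $X'$ are tight, then
$$
|N_v(X\cup X')|\le|N_v(X)|+|N_v(X')|-|N_v(X\cap X')|\le|X\cup X'|<K/2.
$$
So $|X\cup X'|<K/4$ by~\eqref{eq:expand}, and $X\cup X'$ is tight by~\eqref{eq:inv}. The empty set is tight too. Hence the union $T_v$ of all tight sets is tight, and $|N_v(T_v)|<K/4$. By~(a), the list
$$
L_i(v)=\{c\in L(v)\setminus N_v(T_v):(i,c)\text{ is a row cell}\}
$$
has at least $k$ colours. Since $k=\chi_L(G)$, there is a proper colouring $\phi$ of $G$ from these lists. Give the cell $(i,\phi(v))$ to $v$, for every $v$. The owners of each cell then form an independent set.

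To check~\eqref{eq:inv} for $i$, let $X\subseteq[i-1]$ with $|X|+1<K/4$. If $X$ was not tight, then $|N_v(X)|\ge|X|+1$ already. If $X$ was tight, then $\phi(v)\notin N_v(X)$. In both cases $|N_v(X\cup\{i\})|\ge|X|+1$, as required.

\medskip

Now hand out the column cells in the same way, one colour at a time, with rows and columns exchanged. For a colour $c$, we colour the subgraph induced by $\{v:c\in L(v)\}$ from lists of rows. This subgraph has choice number at most $k$, and (a) and~(b) are symmetric in rows and columns, so the argument is unchanged. Afterwards, for every $v$ and every $Y\subseteq L(v)$ with $|Y|<K/4$, the cells owned by $v$ in the columns of $Y$ meet at least $|Y|$ rows. As the three types of cells are disjoint, the owners of each cell still form an independent set.

Finally, let $X\times Y$ be a rectangle of the board of $v$ with $|X|+|Y|=K+1$. If both sides are at least $K/4$, then $v$ owns one of its cells by~(b). If $|X|<K/4$, then $|N_v(X)|\ge|X|>K-|Y|$, so $N_v(X)$ meets $Y$. The case $|Y|<K/4$ is symmetric. By~\eqref{eq:hall}, every vertex owns a transversal of its board, and these transversals form an $L$-packing. \qed

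\section{Proof of Theorem~\ref{thm:line}}

Let $G$ be the line graph of $H$. It contains a clique of size $\Delta$, which gives the lower bound. For the upper bound, fix $0<\eta<1/10$. Let $\cQ$ consist of the sets of edges at the individual vertices of $H$, and let $s=1$.

We first check that $(G,\cQ,1)$ is $(\eta,\eta)$-fair. By Edmonds' theorem~\cite{Edm}, non-negative weights on the edges of $H$ are the inclusion probabilities of a random matching provided that they sum to at most $1$ at each vertex, and to at most $(|U|-1)/2$ inside each vertex set $U$ of odd size. Suppose that all weights are at most $\eta$ and that they sum to at most $1-\eta$ at each vertex. If $|U|\le1/\eta$, then the weight inside $U$ is at most $\eta\binom{|U|}2\le(|U|-1)/2$. If $|U|>1/\eta$, then it is at most $(1-\eta)|U|/2\le(|U|-1)/2$. So the required lottery exists.

\medskip

Let $K=\lceil\Delta/(1-4\eta)\rceil\le2n$ and $\delta=K^{-1/3}$. Then $4/(\delta^2K)=4\delta\le\eta$ for large $n$, so Lemma~\ref{lem:main} applies to every $K$-assignment. Since $G$ has at most $n^2$ vertices and $K^{1/3}\gg\log n$, we get
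$$
\ex|B|\le n^2\cdot10K^2n\exp\big(-c_0K^{1/3}\big)=o(1).
$$
Thus $B$ is empty for some outcome, and the transversals $M_v$ then form a packing. Hence $\chi_L^*(G)\le K$, and the theorem follows since $\eta$ is arbitrarily small. \qed

\end{document}
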